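\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathbb I}
\newcommand{\Sch}{\mathbb S}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\G}{\mathfrak g}
\newcommand{\SG}{\overline{\mathfrak g}}
\newcommand{\DG}{\widetilde{\mathfrak g}}
\newcommand{\hh}{\widetilde{\mathfrak h}}
\newcommand{\A}{\mathfrak a}
\newcommand{\hf}{\frac12}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[An elementary proof of super duality]
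{An elementary proof of super duality for Kac-Moody Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the super duality theorem of Cheng, Kwon and Wang for parabolic BGG categories of Kac-Moody Lie superalgebras. We write down quasi-inverses of the two truncation functors and check them by a computation with matrix units. The proof uses no odd reflections, Kostant homology, extension groups or highest weight filtrations. It applies to an arbitrary head diagram, and it extends the equivalence to all modules with polynomial weights.
\end{abstract}

\subjclass[2020]{17B67}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Super duality transports the representation theory of a Lie algebra of infinite rank to a Lie superalgebra. It was conjectured in type $A$ in \cite{CWZ,CW1}, proved in that type by Cheng and Lam \cite{CL}, and extended to types $BCD$ in \cite{CLW}. Cheng, Kwon and Wang \cite{CKW} then established it in the Kac-Moody setting. They attach three different infinite tails of type $A$ to a given Dynkin diagram, and obtain Lie superalgebras $\G\subset\DG\supset\SG$ with parabolic BGG categories $\mc O$, $\wt{\mc O}$ and $\ov{\mc O}$. Following \cite{CL}, they define functors $T:\wt{\mc O}\to\mc O$ and $\ov T:\wt{\mc O}\to\ov{\mc O}$ by discarding weight spaces. Their main result \cite[Theorem 5.5 and Proposition 4.8]{CKW} has two parts.
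\begin{itemize}
\item[(i)] Both $T$ and $\ov T$ are equivalences. Hence $\mc O$ is equivalent to $\ov{\mc O}$.
\item[(ii)] These functors match parabolic Verma modules, and irreducible modules, according to an explicit bijection of highest weights.
\end{itemize}
The purpose of this paper is to give an elementary proof of (i) and (ii); see Theorem~\ref{thm:SD}.

The proof in \cite{CKW}, like those in \cite{CL,CLW} and \cite[Chapter 6]{CW2}, goes from (ii) to (i). Highest weights are followed through sequences of odd reflections in order to prove (ii). Kostant homology and cohomology groups are compared next, and from this one deduces isomorphisms of ${\rm Hom}$ and ${\rm Ext}^1$ spaces. Finally, an arbitrary module is lifted step by step along a highest weight filtration. For general linear Lie superalgebras there is a second proof, due to Leonard \cite{Le}, which rests on a uniqueness theorem for tensor product categorifications.

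We prove (i) directly, and (ii) then follows from the PBW theorem. The starting point is that $T(M)$ is the lowest component of $M$ for a suitable $\Z$-grading of $\DG$. This suggests a candidate $F$ for the inverse: induce from the corresponding parabolic subalgebra, and divide by the largest submodule that misses the lowest component. The main thing to check is that the weights of $F(N)$ have non-negative coordinates along the tail (Proposition~\ref{prop:key}). This follows from the identity $E_{rs}=[E_{rt},E_{ts}]$, where $t$ is an index not involved in the vector under consideration. Such an index exists because the tail is infinite.

No result of \cite{CKW} is used, and the embeddings of $\G$ and $\SG$ in $\DG$ are proved here as well. Besides the definition of contragredient Lie superalgebras and the PBW theorem, the proof of Theorem~\ref{thm:SD} needs only the description of Schur modules due to Sergeev \cite{Sv} and Berele-Regev \cite{BR}. That description serves to recognize the modules over the Levi subalgebra that occur in the definition of the categories.

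Several ideas are borrowed. The intermediate algebra $\DG$ and the functors $T$ and $\ov T$ come from \cite{CL,CKW}, and the sign property of roots in Lemma~\ref{lem:roots} is obtained by another argument in the proof of \cite[Lemma 4.3]{CKW}. Lemma~\ref{lem:polar} is classical polarization. The functor $F$ imitates the usual construction of irreducible highest weight modules, and Green's construction of a section of the Schur functor \cite[\S 6.2]{G}. Related in spirit are Serganova's equivalences between categories of tensor modules \cite{Sg}, and Sam and Snowden's description of modules over classical Lie algebras in terms of linear species \cite{SS}. We have not found the present argument for super duality in the literature.

In Section~\ref{sec:alg} we describe the roots of $\DG$ and identify $\G$ and $\SG$ inside it. Section~\ref{sec:poly} contains the construction of $F$ and the equivalence for modules with polynomial weights. In Section~\ref{sec:SD} we restrict it to the BGG categories, which proves (i) and (ii). Section~\ref{sec:char} recovers the character formulas of \cite{CKW}.

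\section{The Lie superalgebras $\DG$, $\SG$, and $\G$}\label{sec:alg}

The ground field is $\C$. We write $\N=\{1,2,\ldots\}$, $\Z_+=\N\cup\{0\}$, $\ov\N=\hf+\Z_+$ and $\I=\hf\N=\N\sqcup\ov\N$. Modules are $\Z_2$-graded. As in \cite{CKW}, homomorphisms need not be even. All our functors preserve the parity of homomorphisms, so the results also hold with even homomorphisms only.

Let $(a_{ij})$ be a matrix indexed by a $\Z_2$-graded set. Let $\mf h$ be a vector space with linearly independent families $\alpha_i^\vee\in\mf h$ and $\alpha_i\in\mf h^*$ such that $\langle\alpha_j,\alpha_i^\vee\rangle=a_{ij}$. The associated \emph{contragredient Lie superalgebra} is characterized by two properties (see \cite[\S 2.5]{K1} and \cite[Chapter 1]{K3}). First, it is generated by the abelian subalgebra $\mf h$ and elements $e_i,f_i$, of weights $\alpha_i,-\alpha_i$ and of the parity of $i$, with $[e_i,f_j]=\delta_{ij}\alpha_i^\vee$. Second, it has no non-zero ideal meeting $\mf h$ trivially. It decomposes as $\mf n^-\oplus\mf h\oplus\mf n^+$, where $\mf n^+$ is generated by the $e_i$ and $\mf n^-$ by the $f_i$.

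The second property amounts to saying that no positive root vector is killed by all $f_i$, and no negative root vector by all $e_i$. Indeed, such a vector generates an ideal inside $\mf n^\pm$. Conversely, in an ideal meeting $\mf h$ trivially, a root vector of least absolute height is such a vector. It follows that $\mf h$ and any subset of the pairs $e_i,f_i$ generate a contragredient Lie superalgebra, and that $[e_i,e_j]=[f_i,f_j]=0$ when $a_{ij}=a_{ji}=0$.

Now let $I$ be a $\Z_2$-graded set. Let $(a_{ij})_{i,j\in I\sqcup\{-1\}}$ be any matrix with $a_{-1,-1}=0$, called the \emph{head}. We extend it to the index set $I\sqcup\{-1\}\sqcup\I$, where all indices outside $I$ are odd. The new non-zero entries are
\[
a_{-1,\hf}=a_{\hf,-1}=1,\qquad a_{r,r+\hf}=a_{r+\hf,r}=(-1)^{2r}\quad(r\in\I).
\]
Let $\DG$ be a contragredient Lie superalgebra for this matrix, with Cartan subalgebra $\hh$.

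Consider the superspace with basis $v_a$ $(a\in\{-1\}\cup\I)$, where $v_a$ has parity $2a \bmod 2$, and let $E_{ab}$ be the matrix units. The finitary matrices of supertrace zero form a simple Lie superalgebra. By the characterization above, it is identified with the subalgebra of $\DG$ generated by the $e_a,f_a$ with $a\notin I$, via
\[
e_{-1}=E_{-1,\hf},\quad f_{-1}=E_{\hf,-1},\quad e_r=E_{r,r+\hf},\quad f_r=(-1)^{2r}E_{r+\hf,r}\quad(r\in\I).
\]
For $S\subseteq\I$, let $\mf k_S$ be the subalgebra spanned by $E_{rs}$ and $[E_{rs},E_{sr}]$ for distinct $r,s\in S$, and put $\mf k=\mf k_\I$. For $J\subseteq I$, let $\mf m_J$ be the subalgebra generated by $\hh$ and $e_j,f_j$ $(j\in J)$. Note that $[e_i,\mf k]=[f_i,\mf k]=0$ for $i\in I$.

Choose $\ep_r\in\hh^*$ $(r\in\I)$ with $\alpha_r=\ep_r-\ep_{r+\hf}$, such that $\ep_r$ vanishes on the $\alpha_i^\vee$ $(i\in I)$ and restricts to the weight of $v_r$ on $\mf k\cap\hh$. The weights $\alpha_i$ $(i\in I)$ and $\eta:=\alpha_{-1}+\ep_\hf$ vanish on $\mf k\cap\hh$. Fix a subgroup $X\subseteq\hh^*$ which contains them and vanishes on $\mf k\cap\hh$. For $S\subseteq\I$, set
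\[
P_S=X\oplus\bigoplus_{s\in S}\Z\ep_s .
\]
The sum is direct because the $\ep_r$ are linearly independent on $\mf k\cap\hh$. The coefficient of $\ep_r$ in $\gamma\in P_\I$ is denoted by $\gamma(r)$ and called its \emph{$r$-coordinate}. We have
\begin{equation}\label{eq:coroot}
\langle\gamma,[E_{rs},E_{sr}]\rangle=\gamma(r)\pm\gamma(s)\qquad(r,s\in\I,\ r\ne s).
\end{equation}
We call $\gamma$ \emph{polynomial} if all its coordinates are non-negative. Clearly,
\begin{equation}\label{eq:sum}
\text{a sum of polynomial weights lies in $P_S$ only if each summand does.}
\end{equation}

We grade $\DG=\bigoplus_{k\in\Z}\DG^k$ by giving the weight $\alpha$ the \emph{degree} $\sum_r\alpha(r)$. For $r\in\I$, let $W_r\subseteq\DG^1$ be the $\mf m_I$-submodule generated by $E_{r,-1}$. Its weights lie in $X+\ep_r$. Since $\mf k$ commutes with $e_i,f_i$ $(i\in I)$, we have
\begin{equation}\label{eq:W}
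[E_{rs},W_s]=W_r,\qquad [E_{rs},W_t]=0\qquad(r,s,t\in\I,\ s\neq r,t).
\end{equation}

\begin{lem}\label{lem:roots}\mbox{}
\begin{itemize}
\item[(1)] We have $\DG^0=\mf m_I+\mf k$ and $\DG^1=\bigoplus_rW_r$, and $\DG^{\pm1}$ generates $\bigoplus_{k>0}\DG^{\pm k}$.
\item[(2)] The roots of positive degree, and the negatives of the roots of negative degree, are polynomial.
\item[(3)] If $\alpha(r)>0>\alpha(s)$, then $\DG_\alpha\subseteq\C E_{rs}$.
\end{itemize}
\end{lem}

\begin{proof}
The generators $f_{-1}$ and $e_{-1}$ have degrees $1$ and $-1$, and the others have degree $0$. By the triangular decomposition, $\DG^0=\mf m_I+\mf k$, and $\DG^{>0}$ is the ideal of $\mf n^-$ generated by $f_{-1}$. The space $\bigoplus_rW_r$ contains $f_{-1}$, and it is $\DG^0$-stable by \eqref{eq:W}. Hence the subalgebra that it generates is an ideal of $\mf n^-$, and so equals $\DG^{>0}$. Negative degrees are treated in the same way, with $E_{-1,r}$ in place of $E_{r,-1}$. This proves (1), and (2) follows. By (2), a root as in (3) has degree $0$. It is not in $X$, so it is a root of $\mf k$ and not of $\mf m_I$.
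\end{proof}

For an $\hh$-module $M=\bigoplus_{\gamma\in P_\I}M_\gamma$, we put
\[
T_SM=\bigoplus_{\gamma\in P_S}M_\gamma .
\]
As $P_S$ is a group, $\G_S:=T_S\DG$ is a subalgebra of $\DG$, and $T_S$ is an exact functor taking $\DG$-modules with weights in $P_\I$ to $\G_S$-modules. From now on $S=\{s_1<s_2<\cdots\}$ is \emph{infinite}, and $s_0=-1$.

\begin{prop}\label{prop:gS}
The Lie superalgebra $\G_S$ is contragredient, with Cartan subalgebra $\hh$ and generators $e_i,f_i$ $(i\in I)$ and $E_{s_k,s_{k+1}},E_{s_{k+1},s_k}$ $(k\ge0)$. Its simple roots are $\alpha_i$ $(i\in I)$, $\eta-\ep_{s_1}$, and $\ep_{s_k}-\ep_{s_{k+1}}$ $(k\ge1)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:roots} and \eqref{eq:sum}, we have $\G_S^0=\mf m_I+\mf k_S$, and $\G_S^{>0}$ is generated by $\G_S^1=\bigoplus_{s\in S}W_s$. The analogous statement holds in negative degrees. So $\hh$ and the listed elements generate $\G_S$. The listed roots are sums over pairwise disjoint sets of simple roots of $\DG$, and their coroots are signed sums over the same sets. Hence both families are linearly independent. Moreover, the difference of two listed roots is not a root, which gives the required relations.

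Suppose that $\mf r$ is a non-zero ideal of $\G_S$ with $\mf r\cap\hh=0$. It meets the contragredient algebra $\mf m_I$ trivially and contains no $E_{rs}$, so $\mf r\cap\G_S^0=0$. Take a root vector $x\in\mf r$ whose degree has least absolute value. The two signs being symmetric, we assume that this degree is negative. Then $[W_t,x]=0$ for $t\in S$. For $r\notin S$ and $t\in S$, we also have $[E_{rt},x]=0$ by Lemma~\ref{lem:roots}(2), and therefore $[W_r,x]=0$ by \eqref{eq:W}. Thus $\DG^{>0}$ kills $x$. By the PBW theorem, $x$ generates an ideal of $\DG$ contained in $\DG^{<0}$, a contradiction.
\end{proof}

We define
\[
\G=\G_\N,\qquad \SG=\G_{\ov\N},\qquad T=T_\N,\qquad \ov T=T_{\ov\N}.
\]
In $\G$, the simple root $\eta-\ep_1=\alpha_{-1}+\alpha_\hf$ has coroot $\alpha_{-1}^\vee+\alpha_\hf^\vee$. So the diagram of $\G$ arises from the head by making the vertex $-1$ even, with diagonal entry $2$, and continuing it by an even tail of type $A$. In $\SG$, the head is unchanged, and an even tail of type $A$ is joined to the vertex $-1$ with the entries $(1,-1)$. These are the diagrams (3.4) and (3.5) of \cite{CKW}.

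\begin{rem}\label{rem:dict}
In \cite{CKW}, the space $\hh$ includes a derivation $d$, the $\ep_r$ are given by formula (4.1) there, and $X=\Z\omega+\sum_{i\in I\cup\{-1\}}\Z\omega_i$. (For a degenerate head, this group may have to be enlarged to contain the $\alpha_i$ and $\eta$; any choice as above will do.) The lattices $\wt P$, $P$, $\ov P$ of that paper are then $P_\I$, $P_\N$, $P_{\ov\N}$. Its Cartan subalgebras of $\G$ and $\SG$ are subspaces of $\hh$, and $P$ and $\ov P$ are identified with their restrictions to these subspaces. Keeping all of $\hh$, as we do, does not change the categories of modules with weights in $P$ or $\ov P$, since $\hh$ acts through the weights.
\end{rem}

\section{Modules with polynomial weights}\label{sec:poly}

Let $\A$ be a subalgebra of $\DG$ containing $\hh+\mf k$, and let $\A_S=T_S\A$. We denote by $\mc C_S(\A)$ the category of $\A_S$-modules that are direct sums of weight spaces with polynomial weights in $P_S$. No finiteness condition is imposed. We shall show that $T_S:\mc C_\I(\A)\to\mc C_S(\A)$ is an equivalence.

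Define the \emph{depth} of a weight $\gamma$ to be $\sum_{r\in\I\setminus S}\gamma(r)$. A module $M\in\mc C_\I(\A)$ has no weights of negative depth, and $T_SM$ is its part of depth zero.

\begin{lem}\label{lem:polar}
Let $\gamma$ be a weight of $M\in\mc C_\I(\A)$. There exist $\gamma'\in P_S$ and $u,u'\in U(\mf k)$ such that $uM_\gamma\subseteq M_{\gamma'}$ and $u'u$ is the identity on $M_\gamma$. In particular, $T_SM$ generates $M$, and it meets every non-zero submodule of $M$ non-trivially.
\end{lem}

\begin{proof}
We use induction on the depth of $\gamma$, the case of depth zero being trivial. Choose $r\notin S$ with $\gamma(r)>0$ and $t\in S$ with $\gamma(t)=0$. For $v\in M_\gamma$ we have $E_{rt}v=0$, as its weight is not polynomial. So $E_{rt}E_{tr}v=\gamma(r)v$ by \eqref{eq:coroot}. Since $E_{tr}$ lowers the depth by one, the induction hypothesis applies to $\gamma+\ep_t-\ep_r$.
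\end{proof}

We now construct the inverse functor. Write $\A=\A_-\oplus\A_0\oplus\A_+$ according to the sign of the depth. A root of depth zero which is not in $P_S$ has coordinates of both signs outside $S$. Hence Lemma~\ref{lem:roots}(3) gives
\[
\A_0=\A_S+\mf k_{\I\setminus S}.
\]
It also gives $[\A_S,E_{rq}]\subseteq\C E_{rq}$ for distinct $r,q\in\I\setminus S$, so that $\mf k_{\I\setminus S}$ is an ideal of $\A_0$.

Let $N\in\mc C_S(\A)$. The intersection $\A_S\cap\mf k_{\I\setminus S}$ is spanned by the $[E_{rq},E_{qr}]$ with $r,q\notin S$, and these kill $N$ by \eqref{eq:coroot}. So $N$ becomes a module over $\A_-\oplus\A_0$ on which $\A_-$ and $\mf k_{\I\setminus S}$ act by zero. The induced module
\[
\Ind N=U(\A)\otimes_{U(\A_-\oplus\A_0)}N\cong U(\A_+)\otimes N
\]
has no weights of negative depth, and its part of depth zero is $N$. Let $R(N)$ be the largest $\A$-stable subspace of its part of positive depth, and define
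\[
F_SN=\Ind N/R(N).
\]
A homomorphism $N\to N'$ induces a map $\Ind N\to\Ind N'$ which preserves depth, and hence sends $R(N)$ into $R(N')$. Thus $F_S$ is a functor. Furthermore,
\begin{equation}\label{eq:test}
\text{a weight vector $w\in F_SN$ of positive depth with $\A_-w=0$ is zero,}
\end{equation}
because the submodule $U(\A)w=U(\A_+)U(\A_0)w$ lies in positive depth.

\begin{lem}\label{lem:base}
Let $n\in N_\gamma$, $r\notin S$ and $t\in S$. If $\gamma(t)=0$, then $E_{rt}n=0$ in $F_SN$.
\end{lem}

\begin{proof}
By \eqref{eq:test}, it suffices to show that $xE_{rt}n=[x,E_{rt}]n$ vanishes for each root vector $x\in\A_-$. Let $\alpha$ be the weight of $x$. The vector in question has depth at most zero, so it lies in $N$, and its weight has $t$-coordinate $\alpha(t)-1$. It therefore vanishes unless $\alpha(t)>0$. In that case we may assume that $x=E_{tq}$ with $q\notin S$, by Lemma~\ref{lem:roots}(3). If $q\ne r$, then $[x,E_{rt}]=\pm E_{rq}$ kills $N$ by construction. If $q=r$, then $[x,E_{rt}]$ acts on $n$ by $\gamma(t)\pm\gamma(r)=0$.
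\end{proof}

\begin{prop}\label{prop:key}
All weights of $F_SN$ are polynomial.
\end{prop}

\begin{proof}
We use induction on the depth $k$. The part of depth zero is $N$. For $k>0$, the part of depth $k$ is spanned by vectors
\[
yw,\qquad w=y_1\cdots y_m\,n\ne0\quad(m\ge0),
\]
where $y,y_1,\ldots,y_m\in\A_+$ are root vectors and $n\in N$ is a weight vector. The weight $\gamma$ of $w$ is polynomial by induction. Suppose that the weight of $yw$ has a negative $s$-coordinate. We must show that $yw=0$.

The weight of $y$ has positive depth and a negative $s$-coordinate. By Lemma~\ref{lem:roots}(3), we may assume that $y=E_{rs}$ with $r\notin S$ and $s\in S$, and then $\gamma(s)=0$. Since $S$ is infinite, there is $t\in S\setminus\{s\}$ such that the weights of $y_1,\ldots,y_m$ and $n$ all have $t$-coordinate zero.

The weight of $E_{ts}w$ has the same depth as $\gamma$, and it has $s$-coordinate $-1$. So $E_{ts}w=0$ by induction. The weight of $[E_{rt},y_i]$ has depth at least $2$ and $t$-coordinate $-1$. As matrix units have depth at most $1$, Lemma~\ref{lem:roots}(3) shows that $[E_{rt},y_i]=0$. So $E_{rt}w=\pm y_1\cdots y_mE_{rt}n=0$ by Lemma~\ref{lem:base}. Therefore
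\[
yw=[E_{rt},E_{ts}]w=0.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:poly}
The functor $T_S:\mc C_\I(\A)\to\mc C_S(\A)$ is an equivalence of categories, with quasi-inverse $F_S$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:key}, $F_SN$ lies in $\mc C_\I(\A)$. Hence $T_SF_SN$ is its part of depth zero, which is $N$.

Let $M\in\mc C_\I(\A)$. Since its weights are polynomial, $\A_-$ and $\mf k_{\I\setminus S}$ kill $T_SM$. The action of $\A$ thus gives a natural map $\varphi:\Ind T_SM\to M$, which is the identity in depth zero. In particular, $\ker\varphi\subseteq R(T_SM)$. By Lemma~\ref{lem:polar}, $\varphi$ is surjective, and the submodule $\varphi(R(T_SM))$ is zero because it meets $T_SM$ trivially. So $\varphi$ induces a natural isomorphism $F_ST_SM\cong M$.
\end{proof}

\section{Super duality}\label{sec:SD}

Fix $J\subseteq I$. Let $\DG=\wt{\mf u}^-\oplus\wt{\mf l}\oplus\wt{\mf u}^+$ be the standard parabolic decomposition with Levi subalgebra $\wt{\mf l}=\mf m_J+\mf k$. Applying $T_S$ gives $\G_S=\mf u_S^-\oplus\mf l_S\oplus\mf u_S^+$, where $\mf l_S=\mf m_J+\mf k_S$. The weights of $\wt{\mf u}^-\subseteq\mf m_I+\DG^{>0}$ are polynomial by Lemma~\ref{lem:roots}.

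To a partition $\mu$ we attach a weight $\mu^S\in\sum_{s\in S}\Z_+\ep_s$ as follows. Run through $s\in S$ in increasing order. Remove from the Young diagram of $\mu$ its first remaining row if $s\in\N$, and its first remaining column if $s\in\ov\N$. Then $\mu^S(s)$ is the number of boxes removed at step $s$.

Let $V_S$ be the span of the $v_s$ $(s\in S)$, where $v_s$ has $\hh$-weight $\ep_s$. Let $\Sch_\mu(V_S)\subseteq V_S^{\otimes|\mu|}$ be the image of a Young symmetrizer of shape $\mu$. We use the following classical fact:
\begin{equation}\label{eq:Schur}
\text{$\Sch_\mu(V_S)$ is an irreducible $(\hh+\mf k_S)$-module of highest weight $\mu^S$.}
\end{equation}
In detail, for a finite-dimensional superspace $V$, the $\mf{gl}(V)$-module $\Sch_\mu(V)$ is irreducible or zero \cite{Sv,BR} (see also \cite[Theorem 3.11]{CW2}), and this passes to unions. By Pieri's rule, $\gamma$ is a weight of $\Sch_\mu(V_S)$ exactly when $\mu$ can be built by adding successively, for $s\in S$, a strip of $\gamma(s)$ boxes, horizontal for $s\in\N$ and vertical for $s\in\ov\N$. The lexicographically largest such $\gamma$ is $\mu^S$.

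Fix any subset $X^+\subseteq X$. Let $\Lambda$ be the set of pairs $\la=(\nu,\mu)$ with $\nu\in X^+$ and $\mu$ a partition, and put $\la^S=\nu+\mu^S$. We write $L(\mf l_S,\la^S)$ and $L(\mf m_J,\nu)$ for the irreducible modules with the indicated highest weights.

\begin{lem}\label{lem:Levi}
For $\la=(\nu,\mu)\in\Lambda$, we have $L(\mf l_S,\la^S)\cong L(\mf m_J,\nu)\otimes\Sch_\mu(V_S)$. In particular, this module has polynomial weights, and $T_SL(\wt{\mf l},\la^\I)\cong L(\mf l_S,\la^S)$.
\end{lem}

\begin{proof}
Both factors are $\mf l_S$-modules, with $\mf k_S$ acting by zero on the first and $e_j,f_j$ $(j\in J)$ acting by zero on the second. This is because $X$ vanishes on $\mf k\cap\hh$ and the $\ep_s$ vanish on the $\alpha_j^\vee$. By \eqref{eq:Schur}, the tensor product of the two highest weight vectors generates the module, and up to a scalar it is the only vector killed by all positive root vectors. So the module is irreducible of highest weight $\la^S$. The last claim holds because the weights of $L(\mf m_J,\nu)$ lie in $X$ and $T_S(V_\I^{\otimes n})=V_S^{\otimes n}$.
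\end{proof}

Write $\gamma\le_S\delta$ if $\delta-\gamma$ is a $\Z_+$-linear combination of simple roots of $\G_S$. Let $\mc O_S$ be the category of $\hh$-semisimple $\G_S$-modules $M$ with the following properties.
\begin{itemize}
\item[(O1)] The weight spaces of $M$ are finite-dimensional.
\item[(O2)] Over $\mf l_S$, $M$ is a direct sum of modules $L(\mf l_S,\la^S)$ with $\la\in\Lambda$.
\item[(O3)] There is a finite set $\Lambda_0\subseteq\Lambda$ such that every weight $\gamma$ of $M$ satisfies $\gamma\le_S\la^S$ for some $\la\in\Lambda_0$.
\end{itemize}
By Lemma~\ref{lem:Levi}, $\mc O_S$ is a full subcategory of $\mc C_S(\DG)$. For $\la\in\Lambda$, let
\[
\Delta_S(\la)=U(\G_S)\otimes_{U(\mf l_S\oplus\mf u_S^+)}L(\mf l_S,\la^S)
\]
be the parabolic Verma module, and let $L_S(\la)$ be its irreducible quotient.

The setting of \cite{CKW} is obtained by taking
\begin{equation}\label{eq:Xplus}
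X^+=\{\nu\in X\mid\langle\nu,\alpha_j^\vee\rangle\in\Z_+\text{ for }j\in J_{\ov0},\ \ \langle\nu,\alpha_j^\vee\rangle\in2\Z_+\text{ for }j\in J_{\ov1}\}.
\end{equation}
Then $\la^\N$ runs over the set $P^+$ of that paper, and its images under the bijections $\natural$ and $\theta$ of \cite[(4.3)]{CKW} are $\la^{\ov\N}$ and $\la^\I$. Thus
\[
\mc O=\mc O_\N,\qquad\ov{\mc O}=\mc O_{\ov\N},\qquad\wt{\mc O}=\mc O_\I .
\]

\begin{prop}\label{prop:O}
A module $M\in\mc C_\I(\DG)$ lies in $\mc O_\I$ if and only if $T_SM$ lies in $\mc O_S$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:polar}, every weight space of $M$ embeds in a weight space of $T_SM$. This settles (O1).

By Lemma~\ref{lem:Levi}, $T_S$ sends a direct sum of modules $L(\wt{\mf l},\la^\I)$ to the corresponding direct sum of modules $L(\mf l_S,\la^S)$. By Theorem~\ref{thm:poly} for $\A=\wt{\mf l}$, the $\wt{\mf l}$-module $M$ is determined up to isomorphism by the $\mf l_S$-module $T_SM$. This settles (O2).

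For (O3), it suffices to show that if $S$ and $S'$ are any two infinite subsets of $\I$, and $T_{S'}M$ satisfies (O3), then so does $T_SM$. Let $\pi:P_\I\to P_S$ be the homomorphism which fixes $X$ and sends every $\ep_r$ to $\ep_{s_1}$. It sends each simple root of $\G_{S'}$ to a simple root of $\G_S$ or to zero. Given a weight $\gamma$ of $T_SM$, Lemma~\ref{lem:polar} provides a weight $\gamma'$ of $T_{S'}M$ which differs from $\gamma$ by a sum of roots of $\mf k$. We have $\gamma'\le_{S'}\la^{S'}$ for some $\la=(\nu,\mu)$ in a fixed finite set. Since $\gamma$ is polynomial,
\[
\gamma\le_S\pi(\gamma)=\pi(\gamma')\le_S\pi(\la^{S'})=\nu+|\mu|\ep_{s_1}.
\]
The last weight is $(\nu,\rho)^S$, where $\rho$ is a single row or a single column of size $|\mu|$. Hence $T_SM$ satisfies (O3).
\end{proof}

We can now prove the theorem of Cheng, Kwon and Wang.

\begin{thm}\label{thm:SD}
For every infinite $S\subseteq\I$, the functor $T_S:\mc O_\I\to\mc O_S$ is an equivalence with quasi-inverse $F_S$, and
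\[
T_S\Delta_\I(\la)\cong\Delta_S(\la),\qquad T_SL_\I(\la)\cong L_S(\la)\qquad(\la\in\Lambda).
\]
In particular, the three functors
\[
T:\wt{\mc O}\longrightarrow\mc O,\qquad \ov T:\wt{\mc O}\longrightarrow\ov{\mc O},\qquad \ov T\circ F_\N:\mc O\longrightarrow\ov{\mc O}
\]
are equivalences of categories.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:O}, the equivalence of Theorem~\ref{thm:poly} for $\A=\DG$ restricts to an equivalence between the full subcategories $\mc O_\I$ and $\mc O_S$.

The weights of $\wt{\mf u}^-$ and of $L(\wt{\mf l},\la^\I)$ are polynomial. So $\Delta_\I(\la)$ lies in $\mc C_\I(\DG)$, and the PBW theorem, \eqref{eq:sum} and Lemma~\ref{lem:Levi} give
\[
T_S\bigl(U(\wt{\mf u}^-)\otimes L(\wt{\mf l},\la^\I)\bigr)=U(\mf u_S^-)\otimes L(\mf l_S,\la^S).
\]
This says that the natural map $\Delta_S(\la)\to T_S\Delta_\I(\la)$ is bijective. It follows that $T_SL_\I(\la)$ is a quotient of $\Delta_S(\la)$, and it is irreducible by Theorem~\ref{thm:poly}.
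\end{proof}

\begin{rem}
The hypotheses (A) and (B) of \cite{CKW} on the head have not been used, and $I$ may be infinite. Consequently, a diagram with finitely many tails, as in \cite[Remark 5.6]{CKW}, is treated by applying Theorem~\ref{thm:SD} to one tail at a time. The other tails are regarded as part of the head, and their dominance conditions as part of $X^+$.
\end{rem}

\section{Irreducible character formulas}\label{sec:char}

This section is not needed for Theorem~\ref{thm:SD}. We check that, under the hypotheses of \cite{CKW}, the modules $\Delta_S(\la)$ and $L_S(\la)$ belong to $\mc O_S$, and we deduce \cite[Theorem 4.9]{CKW}. Let $\C_\nu$ be the one-dimensional $(\hh+\mf k)$-module of weight $\nu\in X$.

\begin{lem}\label{lem:ss}
Every module in $\mc C_\I(\hh+\mf k)$ is a direct sum of modules $\C_\nu\otimes\Sch_\mu(V_\I)$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:poly}, it suffices to prove the corresponding statement in $\mc C_\N(\hh+\mf k)$. There, every weight vector $v$ generates a finite-dimensional $\mf{sl}(n)$-module for each $n$, by the PBW theorem, since only finitely many weights are available. Take $n$ so large that the coordinates of the weight of $v$ vanish beyond $n$. By Weyl's theorem, $U(\mf{sl}(n))v$ is generated by highest weight vectors. Each of these is also killed by $E_{k,k+1}$ for $k\ge n$, so it generates an irreducible $\mf{sl}(m)$-module for every $m\ge n$. It therefore generates an irreducible $(\hh+\mf k_\N)$-module with highest weight of the form $\nu+\mu^\N$, and this module is $\C_\nu\otimes\Sch_\mu(V_\N)$.
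\end{proof}

Hypotheses (A) and (B) of \cite{CKW} imply the following conditions, which we assume from now on. The set $I$ is finite, and $(a_{ij})_{i,j\in I}$ is symmetrizable. For $i\in I$ we have $a_{ii}=2$, and the other entries of row $i$ lie in $-\Z_+$, and in $-2\Z_+$ if $i$ is odd. We take $X^+$ as in \eqref{eq:Xplus}.

Under these conditions, Kac's complete reducibility theorem \cite[Proposition 2.8]{K2} applies to $\mf m_J$. It concerns weight modules with finite-dimensional weight spaces and weights bounded above, on which all $f_j$ $(j\in J)$ act locally nilpotently. Every such module is a direct sum of irreducible highest weight modules whose highest weights satisfy the conditions in \eqref{eq:Xplus}.

\begin{prop}
For $\la\in\Lambda$, the modules $\Delta_S(\la)$ and $L_S(\la)$ lie in $\mc O_S$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:SD}, we may take $S=\I$. Let $M$ be either module. It is a highest weight module, so (O1) and (O3) hold. By Lemma~\ref{lem:ss}, we have $M\cong\bigoplus_\mu M^\mu\otimes\Sch_\mu(V_\I)$ over $\wt{\mf l}$, where the multiplicity spaces $M^\mu$ are $\mf m_J$-modules with weights in $X$. For $j\in J$, the element $f_j$ is locally nilpotent on $\DG$ by the Serre relations, and a power of it kills the highest weight vector by \eqref{eq:Xplus}. So it is locally nilpotent on $M$. Apply Kac's theorem to the part of $M^\mu$ in each coset of $\sum_{j\in J}\Z\alpha_j$. Together with Lemma~\ref{lem:Levi}, this gives (O2).
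\end{proof}

\begin{cor}
Let $\la\in\Lambda$, and suppose that $\ch L_\N(\la)=\sum_\kappa m_{\kappa\la}\ch\Delta_\N(\kappa)$, the sum being over $\kappa\in\Lambda$ with $\kappa^\N\le_\N\la^\N$. Then, for every infinite $S\subseteq\I$,
\[
\ch L_S(\la)=\sum_\kappa m_{\kappa\la}\ch\Delta_S(\kappa).
\]
\end{cor}

\begin{proof}
For $M\in\mc O_\I$, let $c_{\nu\mu}(M)$ be the multiplicity of $\C_\nu\otimes\Sch_\mu(V_\I)$ in $M$. By Lemma~\ref{lem:ss},
\[
\ch T_SM=\sum_{\nu,\mu}c_{\nu\mu}(M)\,e^\nu\ch\Sch_\mu(V_S),
\]
and each weight occurs in finitely many terms. For $S=\N$, the characters $\ch\Sch_\mu(V_S)$ are the Schur functions, which are linearly independent. So the hypothesis and Theorem~\ref{thm:SD} give
\[
c_{\nu\mu}(L_\I(\la))=\sum_\kappa m_{\kappa\la}\,c_{\nu\mu}(\Delta_\I(\kappa)).
\]
This sum is finite, since a non-zero term requires $\nu+\mu^\N\le_\N\kappa^\N\le_\N\la^\N$. It remains to multiply by $e^\nu\ch\Sch_\mu(V_S)$ and to sum over $\nu$ and $\mu$.
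\end{proof}

\end{document}
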